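\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\title[Factorial double hypersurfaces]{Factorial double hypersurfaces and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over the field of complex numbers.}

\begin{document}

\begin{abstract}
We prove that a double cover of a smooth hypersurface
$F\subset\mathbb{P}^{4}$ of degree $n$, branched over a nodal surface
in $|\mathcal{O}_{F}(2r)|$, is factorial if it has fewer than
$nr(2r-1)$ singular points. The bound is sharp for every $F$ and every
$r\geqslant 1$, and we describe all non-factorial covers that attain
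it. For $r\geqslant 3$ we show that the same description holds for
every non-factorial cover with fewer than $4nr(r-1)$ singular points,
which is again sharp.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

We call a variety \emph{nodal} if it has at worst isolated ordinary
double points, and \emph{factorial} if all its Weil divisors are
Cartier. The local class group of a threefold node has no torsion, so
for nodal threefolds factoriality is the same as
$\mathbb{Q}$-factoriality. This property is a standard hypothesis in
birational geometry. For instance, a factorial nodal double cover of a
smooth quadric threefold branched over a quartic section is
birationally rigid (see \cite{Sh07}).

Let $F\subset\mathbb{P}^{4}$ be a smooth hypersurface of degree
$n\geqslant 2$, and let $S\subset F$ be a nodal surface cut out by a
form $g$ of degree $2r\geqslant 2$. Let $\eta\colon X\to F$ be the
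double cover $y^{2}=g$. The threefold $X$ has one node over each node
of $S$ and is smooth elsewhere. We determine how many nodes $X$ needs
in order not to be factorial.

\begin{example}
\label{example:main}
Take an integer $e$ with $1\leqslant e\leqslant r$, and put
\begin{equation}
\label{equation:standard}
g=u^{2}+vw,\qquad \deg u=r,\quad \deg v=e,\quad \deg w=2r-e.
\end{equation}
For suitable forms $u$, $v$, $w$ the surface $S$ is nodal and has
exactly $nre(2r-e)$ singular points, and the divisor $v=y-u=0$ on $X$
is not Cartier (see Lemma~\ref{lemma:examples}).
\end{example}

The main theorem of Cheltsov's paper \cite{Ch06} gives factoriality in
two situations. The first is that of a nodal complete intersection in
$\mathbb{P}^{5}$ of a smooth hypersurface of degree $k$ and a
hypersurface of degree $l\geqslant k$, with at most $(k+l-2)(l-1)/5$
nodes. This case is now well understood. After the work of Kosta
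\cite{Ko08} and of Cynk and Rams \cite{CyRa12}, Kloosterman
\cite{Kl15} found the sharp lower bound
$$
(k-1)^{2}+(k-1)(l-1)+(l-1)^{2}
$$
for the number of nodes of a non-factorial complete intersection. He
assumes that the defect is not induced from a fourfold, which is
automatic here if $k<l$.

The second situation is that of the double hypersurface $X$, where
less is known. The threefold $X$ has been proved to be factorial in the
following cases:
\begin{itemize}
\item $2r\geqslant n$ and $|\mathrm{Sing}(X)|\leqslant(2r+n-2)r/4$
(Cheltsov \cite{Ch06});
\item $r\geqslant n+7$ and $|\mathrm{Sing}(X)|\leqslant(2r+n-2)r/2$
(Cheltsov \cite{Ch09});
\item $n=r=2$ and $|\mathrm{Sing}(X)|\leqslant 11$, which is sharp
(Shramov \cite{Sh07}).
\end{itemize}
If $r=1$, then $X$ is a complete intersection in $\mathbb{P}^{5}$ and
can be treated by means of \cite{Kl15}. For double covers of
$\mathbb{P}^{3}$, the sharp bound $r(2r-1)$ and the description of the
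extremal case are due to Cheltsov \cite{Ch09}, and a second proof is
given in \cite{Kl13}.

Our main result settles the question for all $n$ and $r$.

\begin{theorem}
\label{theorem:main}
The following assertions hold:
\begin{itemize}
\item if $|\mathrm{Sing}(X)|<nr(2r-1)$, then $X$ is factorial;
\item if $|\mathrm{Sing}(X)|=nr(2r-1)$, then $X$ is not factorial if
and only if $S$ can be cut out on $F$ by a form
\eqref{equation:standard} with $e=1$.
\end{itemize}
\end{theorem}

By Example~\ref{example:main}, the bound cannot be improved for any
$F$ or any $r$. The next members of that series of examples are also
extremal. We measure degrees of surfaces in $X$ with respect to
$\eta^{*}\mathcal{O}_{F}(1)$.

\begin{theorem}
\label{theorem:degrees}
Let $e$ be an integer with $1\leqslant e\leqslant(r+1)/2$. Suppose
that $X$ is not factorial and $|\mathrm{Sing}(X)|<nre(2r-e)$. Then $X$
contains a prime divisor of degree at most $n(e-1)$ that is not
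Cartier. For every $F$, this assertion becomes false if the strict
inequality is replaced by equality.
\end{theorem}

\begin{corollary}
\label{corollary:gap}
Suppose that $r\geqslant 3$ and $|\mathrm{Sing}(X)|<4nr(r-1)$. Then
$X$ is not factorial if and only if $S$ can be cut out on $F$ by a form
\eqref{equation:standard} with $e=1$.
\end{corollary}

The proofs in \cite{Ch06}, \cite{Ch09} and \cite{Sh07} show that the
nodes of $S$ impose independent conditions on forms of degree
$3r+n-5$, which is sufficient for factoriality. It is not
necessary,\footnote{The criterion is stated as an equivalence in
Section~5 of \cite{Ch06}, but only sufficiency is used there.} and
Theorem~\ref{theorem:main} cannot be proved in that way.

\begin{example}
\label{example:dependent}
Suppose that $n=2r\geqslant 4$. Let $C$ be a smooth curve of degree
$r$ given by $u(x_{0},x_{1},x_{2})=x_{3}=x_{4}=0$. Define $F$ and $S$
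by the forms
$$
f=u^{2}+x_{3}f_{3}+x_{4}f_{4},\qquad g=x_{3}g_{3}+x_{4}g_{4},
$$
where $f_{i}$ and $g_{i}$ are general of degree $2r-1$. By Bertini's
theorem, $F$ and $S$ are smooth outside $C$. The hypersurface $F$ is
smooth along $C$ too, because $f_{3}$ and $f_{4}$ have no common zero
there. The singular points of $S$ are the zeros of
$z=f_{4}g_{3}-f_{3}g_{4}$ on $C$. These zeros are simple, and
$f_{4}g_{4}$ does not vanish at them. The identity
$f_{4}g-g_{4}f=x_{3}z-g_{4}u^{2}$ shows that they are nodes.

Thus $\mathrm{Sing}(S)$ is a complete intersection of plane curves of
degrees $r$ and $4r-2$. By the Cayley--Bacharach theorem, it imposes
dependent conditions on forms of degree $5r-5=3r+n-5$. However, $X$ is
factorial by Theorem~\ref{theorem:main}, because $r(4r-2)<nr(2r-1)$.
\end{example}

We work instead with surfaces in $F$ whose preimage in $X$ splits. If
$X$ is not factorial and has fewer than $nr^{3}$ nodes, we find such a
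surface with large multiplicities at the nodes
(Section~\ref{section:splitting}). The Hodge index theorem on this
surface, together with a bound for the degree of its singular curve,
then gives a lower bound for the number of nodes
(Section~\ref{section:split}). Split surfaces were used by Endra\ss{}
\cite{En99} to describe class groups of double solids. Positivity on
the blow up of the singular points was applied to factoriality by
Polizzi, Rapagnetta and Sabatino \cite{PRS13}.

Most of the argument applies to other threefolds of Picard rank one.

\begin{theorem}
\label{theorem:general}
Let $Y$ be a smooth projective threefold with an ample divisor $H$ such
that every divisor on $Y$ is numerically an integer multiple of $H$.
Let $b\geqslant 0$ be an integer such that $\mathcal{T}_{Y}(bH)$ is
globally generated, and let $r\geqslant 3b+2$. Suppose that
$g\in H^{0}(\mathcal{O}_{Y}(2rH))$ defines a nodal surface with fewer
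than $r(2r-1)H^{3}$ singular points. Then the double cover $y^{2}=g$
in the total space of $\mathcal{O}_{Y}(rH)$ is factorial. The bound is
sharp if $|H|$ is base point free.
\end{theorem}

We do not know whether the restriction on $r$ in
Theorem~\ref{theorem:general} is needed, or whether
Theorem~\ref{theorem:degrees} holds for all $e\leqslant r$.

\section{Preliminaries.}
\label{section:preliminaries}

In Sections~\ref{section:preliminaries}--\ref{section:split} we allow
$F$ to be any smooth projective threefold with an ample divisor $H$
such that every divisor is numerically an integer multiple of $H$.
Smooth hypersurfaces in $\mathbb{P}^{4}$ have this property by the
Lefschetz theorem. Put $n=H^{3}$. Let $S\in|2rH|$ be a nodal surface
with equation $g=0$, and let $\eta\colon X\to F$ be the double cover
$y^{2}=g$. Write
$$
\Sigma=\mathrm{Sing}(S)=\big\{P_{1},\ldots,P_{N}\big\}.
$$
All pull backs of $H$ are again denoted by $H$.

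Let $\beta\colon\tilde{F}\to F$ be the blow up of $\Sigma$, with
exceptional divisors $E_{i}$, and put $M=rH-\sum E_{i}$. The proper
transform $\tilde{S}\in|2M|$ is smooth and cuts out a smooth conic on
each $E_{i}$. Let $\pi\colon\tilde{X}\to\tilde{F}$ be the
corresponding double cover. Then $\tilde{X}$ is the blow up of the
nodes of $X$. Its exceptional divisors are
$$
Q_{i}=\pi^{*}(E_{i})\cong\mathbb{P}^{1}\times\mathbb{P}^{1},
$$
and on $\tilde{X}$ we have $H^{3}=2n$ and $Q_{i}^{3}=2$. Let $\sigma$
denote the covering involution of $X$ and of $\tilde{X}$. It
interchanges the two rulings of $Q_{i}$. We fix an order of these
rulings.

Call a real numerical divisor class $\alpha$ on $\tilde{X}$
\emph{even} if $\sigma^{*}\alpha=\alpha$, and \emph{odd} if
$\sigma^{*}\alpha=-\alpha$. If $\alpha$ is odd, then
$\alpha\vert_{Q_{i}}$ has bidegree $(a_{i},-a_{i})$ for some real
$a_{i}$. We call $a=(a_{1},\ldots,a_{N})$ the \emph{vector} of
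$\alpha$. The vectors of odd classes form a linear subspace
$$
\Lambda\subseteq\mathbb{R}^{N},
$$
which we equip with the standard scalar product $\langle\ ,\ \rangle$.

For a Weil divisor $D$ on $X$ with proper transform $\tilde{D}$, let
$m(D)\in\Lambda\cap\mathbb{Z}^{N}$ be the vector of
$\tilde{D}-\sigma(\tilde{D})$. The class group of the completed local
ring of the $i$-th node is
$\mathrm{Pic}(Q_{i})/\langle\mathcal{O}(1,1)\rangle\cong\mathbb{Z}$,
and the class of $D$ in this group is the $i$-th coordinate of $m(D)$.
Hence $D$ is Cartier at this node exactly when that coordinate
vanishes. In particular, $\Lambda\ne 0$ if $X$ is not factorial.

\begin{lemma}
\label{lemma:intersections}
Let $\alpha$, $\alpha'$ be odd classes with vectors $a$, $a'$, and let
$\theta$, $\theta'$ be even classes. Then
$\alpha\cdot\theta\cdot\theta'=\alpha^{3}=0$, and
$$
\alpha\cdot\alpha'\cdot Q_{i}=-2a_{i}a'_{i},\qquad
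\alpha\cdot\alpha'\cdot H=-\frac{2}{r}\langle a,a'\rangle.
$$
\end{lemma}

\begin{proof}
The first two numbers vanish because $\sigma$ preserves intersection
numbers. The third is computed on $Q_{i}$. Let $R$ be the ramification
divisor of $\pi$. The involution acts trivially on $R$, so
$\alpha\vert_{R}\equiv 0$ and $\alpha\cdot\alpha'\cdot R=0$. The last
formula now follows from $rH\sim R+\sum Q_{i}$.
\end{proof}

The next lemma is a part of the defect formula of Clemens \cite{Cl83}
and Cynk \cite{Cy02}. We need it only for the extremal case with $r=1$
and for the sharpness of Theorem~\ref{theorem:degrees}.

\begin{lemma}
\label{lemma:defect}
One has
$\dim\Lambda\leqslant h^{1}(F,\mathcal{I}_{\Sigma}(K_{F}+3rH))$.
\end{lemma}

\begin{proof}
The complexified space of odd classes embeds in the anti-invariant
part of $H^{1}(\Omega^{1}_{\tilde{X}})$. By
\cite[Lemma~3.16]{EsVi92}, this part is the middle term of the exact
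sequence
$$
H^{1}\big(\Omega^{1}_{\tilde{F}}(-M)\big)\to
H^{1}\big(\Omega^{1}_{\tilde{F}}(\log\tilde{S})(-M)\big)\to
H^{1}\big(\mathcal{O}_{\tilde{S}}(-M)\big).
$$
Note that
$R\beta_{*}\mathcal{O}_{\tilde{F}}(-M)=\mathcal{O}_{F}(-rH)$. Twist
the sequence
$$
0\to\beta^{*}\Omega^{1}_{F}\to\Omega^{1}_{\tilde{F}}\to
\bigoplus\Omega^{1}_{E_{i}}\to 0
$$
by $-M$. We have $H^{1}(\Omega^{1}_{F}(-rH))=0$ by the
Akizuki--Nakano theorem, and
$H^{1}(\Omega^{1}_{\mathbb{P}^{2}}(-1))=0$. Hence
$H^{1}(\Omega^{1}_{\tilde{F}}(-M))=0$.

Kodaira vanishing on $F$ gives
$H^{1}(\mathcal{O}_{\tilde{F}}(-M))=0$. Therefore
$H^{1}(\mathcal{O}_{\tilde{S}}(-M))$ embeds in
$H^{2}(\mathcal{O}_{\tilde{F}}(-3M))$. The latter group is dual to
$$
H^{1}\big(\mathcal{O}_{\tilde{F}}(K_{\tilde{F}}+3M)\big)
=H^{1}\big(\mathcal{I}_{\Sigma}(K_{F}+3rH)\big),
$$
and the lemma follows.
\end{proof}

Now we justify Example~\ref{example:main}.

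\begin{lemma}
\label{lemma:examples}
Let $1\leqslant e\leqslant r$, and let $u$, $v$, $w$ be sections of
$\mathcal{O}_{F}(rH)$, $\mathcal{O}_{F}(eH)$,
$\mathcal{O}_{F}((2r-e)H)$. Suppose that $g=u^{2}+vw$ defines a nodal
surface $S$. Then the scheme $u=v=w=0$ consists of $nre(2r-e)$ reduced
points of $\Sigma$, and the divisor $v=y-u=0$ on $X$ fails to be
Cartier over each of them.

If $|H|$ is base point free, then $u$, $v$, $w$ can be chosen so that
$S$ is nodal and has no other singular points.
\end{lemma}

\begin{proof}
At a common zero of $u$, $v$, $w$ the surface $S$ is singular, and the
quadratic part of $g$ is $(du)^{2}+dv\,dw$. It is nondegenerate if and
only if $u$, $v$, $w$ are local coordinates. This gives the number of
points. Over such a point $X$ is given by $(y-u)(y+u)=vw$, and
$v=y-u=0$ is a plane in this quadric cone, so it is not Cartier.

If $|H|$ is base point free, choose $u$, $v$, $w$ so that $uvw=0$ has
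simple normal crossings. A general member of the pencil spanned by
$u^{2}$ and $vw$ is smooth outside the base locus $u=vw=0$. It is also
smooth at the base points where only one of $v$, $w$ vanishes, and it
has nodes at the other base points. It remains to rescale $u$.
\end{proof}

\section{Splitting principle.}
\label{section:splitting}

Let $T\equiv dH$ be a prime divisor on $F$ with proper transform
$\tilde{T}\subset\tilde{F}$, and put
$\mu_{i}=\mathrm{mult}_{P_{i}}(T)$. Choose a prime divisor
$D\subset X$ with $\eta(D)=T$, and put $m=m(D)$. The vector $m$ is
determined by $T$ up to sign. Define a quadratic form on $\Lambda$ by
$$
\Phi_{T}(a)=\sum_{i=1}^{N}\Big(\mu_{i}-\frac{d}{r}\Big)a_{i}^{2}.
$$
Since $\pi^{*}(\tilde{T})\equiv dH-\sum\mu_{i}Q_{i}$,
Lemma~\ref{lemma:intersections} gives
\begin{equation}
\label{equation:Phi}
\alpha^{2}\cdot\pi^{*}(\tilde{T})=2\Phi_{T}(a)
\end{equation}
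for every odd class $\alpha$ with vector $a$.

\begin{definition}
\label{definition:positive}
We say that $T$ is \emph{positive} if $\Phi_{T}(m)>0$.
\end{definition}

If $T$ is positive, then $m\ne 0$. In this case $D$ is not Cartier and
$D\ne\sigma(D)$. Hence $\eta^{*}(T)=D+\sigma(D)$, the morphism
$D\to T$ is birational, and $D$ has degree $nd$.

\begin{lemma}
\label{lemma:orthogonal}
Suppose that $a\in\Lambda$ and $\langle a,m\rangle=0$. Then
$\Phi_{T}(a)\leqslant 0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an odd class with vector $a$. Decompose $\tilde{D}$
into its even and odd parts. Then Lemma~\ref{lemma:intersections}
gives
$$
\alpha\cdot H\cdot\tilde{D}=-\frac{1}{r}\langle a,m\rangle=0.
$$
As $H^{2}\cdot\tilde{D}>0$, the Hodge index theorem on a resolution of
$\tilde{D}$ shows that
$$
\alpha^{2}\cdot\sigma(\tilde{D})=\alpha^{2}\cdot\tilde{D}\leqslant 0.
$$
The divisor $\pi^{*}(\tilde{T})$ is one of $\tilde{D}$, $2\tilde{D}$,
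$\tilde{D}+\sigma(\tilde{D})$. Now apply \eqref{equation:Phi}.
\end{proof}

Let $a^{(1)},\ldots,a^{(\ell)}$ be an orthonormal basis of $\Lambda$,
and put $\lambda_{i}=\sum_{j}(a_{i}^{(j)})^{2}$. These numbers are
nonnegative, they do not depend on $T$, and
$\sum\lambda_{i}=\dim\Lambda$. The trace of $\Phi_{T}$ with respect to
the scalar product is
\begin{equation}
\label{equation:trace}
\mathrm{tr}\,\Phi_{T}=\sum_{i=1}^{N}\lambda_{i}\Big(\mu_{i}-\frac{d}{r}\Big).
\end{equation}

\begin{lemma}
\label{lemma:trace}
Suppose that $\mathrm{tr}\,\Phi_{T}>0$. Then $T$ is positive.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:orthogonal} shows that $m\ne 0$. Compute the trace in
an orthonormal basis whose first vector is proportional to $m$. By the
same lemma, the other vectors make nonpositive contributions.
\end{proof}

\begin{proposition}
\label{proposition:splitting}
Suppose that $X$ is not factorial and $N<nr^{3}$. Then $F$ contains a
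positive prime divisor.
\end{proposition}

\begin{proof}
We have $h^{0}(\mathcal{O}_{F}(krH))=nr^{3}k^{3}/6+O(k^{2})$.
Vanishing to order $k+1$ at all points of $\Sigma$ imposes at most
$N\binom{k+3}{3}$ linear conditions. Hence, for $k\gg 0$, there is a
divisor $\Delta\in|krH|$ with
$\mathrm{mult}_{P_{i}}(\Delta)\geqslant k+1$ for all $i$. Write
$\Delta=\sum T_{j}$, where the $T_{j}$ are prime and may repeat. By
\eqref{equation:trace},
$$
\sum_{j}\mathrm{tr}\,\Phi_{T_{j}}
=\sum_{i=1}^{N}\lambda_{i}\big(\mathrm{mult}_{P_{i}}(\Delta)-k\big)
\geqslant\dim\Lambda>0.
$$
So some $T_{j}$ is positive by Lemma~\ref{lemma:trace}.
\end{proof}

\section{Split surfaces.}
\label{section:split}

We keep the notation of Section~\ref{section:splitting} and suppose
that $T$ is positive. The restriction $\tilde{D}\vert_{Q_{i}}$ is
effective of bidegree $((\mu_{i}+m_{i})/2,(\mu_{i}-m_{i})/2)$, so
$\mu_{i}\geqslant|m_{i}|$. In this section all sums run over the
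indices $i$ with $m_{i}\ne 0$. Put
$$
\delta=\frac{d}{r},\qquad s=\sum m_{i}^{2},\qquad
A=\frac{1}{s}\sum m_{i}^{2}\mu_{i},\qquad
B=\frac{1}{s}\sum\frac{m_{i}^{4}}{\mu_{i}}.
$$
The positivity of $T$ means that $A>\delta$. Define a number $\tau>0$
by
\begin{equation}
\label{equation:tau}
s=nr^{2}d\,(2\tau-\delta).
\end{equation}
Let $\alpha=\tilde{D}-\sigma(\tilde{D})$. Then
Lemma~\ref{lemma:intersections} gives
\begin{equation}
\label{equation:tau-meaning}
H\cdot\tilde{D}\cdot\sigma(\tilde{D})
=\frac{H\cdot\pi^{*}(\tilde{T})^{2}-H\cdot\alpha^{2}}{4}
=\frac{nd^{2}}{2}+\frac{s}{2r}=nrd\,\tau.
\end{equation}

We first bound $N$ from below in terms of $\tau$, and then bound
$\tau$ from above.

\begin{lemma}
\label{lemma:Hodge}
One has $A+B\leqslant 2\tau$.
\end{lemma}

\begin{proof}
Pull $H$, $Q_{i}$ and $\alpha$ back to a resolution of $\tilde{D}$.
Since $2\tilde{D}=\pi^{*}(\tilde{T})+\alpha$,
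Lemma~\ref{lemma:intersections} and \eqref{equation:Phi} give the
following intersection numbers on this surface:
\begin{gather*}
H^{2}=nd,\qquad Q_{i}^{2}=-\mu_{i},\qquad
H\cdot Q_{i}=Q_{i}\cdot Q_{j}=0\quad(i\ne j),\\
\alpha\cdot H=-\frac{s}{r},\qquad \alpha\cdot Q_{i}=-m_{i}^{2},\qquad
\alpha^{2}=s(A-\delta).
\end{gather*}
The class
$$
\gamma=\alpha+\frac{s}{nrd}H-\sum\frac{m_{i}^{2}}{\mu_{i}}Q_{i}
$$
is orthogonal to $H$ and to every $Q_{i}$. By the Hodge index theorem,
$$
0\geqslant\gamma^{2}=\gamma\cdot\alpha
=s(A-\delta)-\frac{s^{2}}{nr^{2}d}+sB=s(A+B-2\tau),
$$
as required.
\end{proof}

\begin{lemma}
\label{lemma:first-bound}
Suppose that $N\leqslant nr^{3}$, and put $x=d/\tau$. Then $x<r$ and
$$
N\geqslant nrx(2r-x).
$$
\end{lemma}

\begin{proof}
H\"older's inequality gives
$$
s=\sum\big(m_{i}^{2}\mu_{i}\big)^{1/3}
\Big(\frac{m_{i}^{4}}{\mu_{i}}\Big)^{1/3}
\leqslant\big(sA\cdot sB\cdot N\big)^{1/3},
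$$
that is, $s\leqslant ABN$. Using \eqref{equation:tau} and
Lemma~\ref{lemma:Hodge}, we get
$$
N\geqslant\frac{s}{AB}\geqslant
nr^{3}\,\frac{\delta(2\tau-\delta)}{A(2\tau-A)},
$$
where the numerator and the denominator are positive. The function
$z(2\tau-z)$ is strictly decreasing for $z\geqslant\tau$, and
$A>\delta$. So $\tau\leqslant\delta$ would give $N>nr^{3}$. Hence
$\tau>\delta$, which means that $x<r$. Finally, the inequality
$A(2\tau-A)\leqslant\tau^{2}$ gives
$$
N\geqslant nr^{3}\,\frac{\delta}{\tau}\Big(2-\frac{\delta}{\tau}\Big)=nrx(2r-x),
$$
because $\delta/\tau=x/r$.
\end{proof}

A second bound comes from the fact that the numbers $m_{i}$ are
integers.

\begin{lemma}
\label{lemma:second-bound}
One has $\tau\geqslant 1$ and
$$
N\geqslant nrd(2r-d)+\frac{nr^{2}d}{4}(\tau-1)(8+3\delta-6\tau).
$$
\end{lemma}

\begin{proof}
Since $\mu_{i}+m_{i}^{2}/\mu_{i}\geqslant 2|m_{i}|$,
Lemma~\ref{lemma:Hodge} gives
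$$
s\leqslant\sum|m_{i}|^{3}\leqslant\tau s.
$$
For every integer $k\geqslant 1$ we have
$3k^{3}-7k^{2}+4=(k-1)(k-2)(3k+2)\geqslant 0$. Sum these inequalities
for $k=|m_{i}|$ to get
$$
4N\geqslant 7s-3\sum|m_{i}|^{3}\geqslant s(7-3\tau)
=nr^{2}d\,(2\tau-\delta)(7-3\tau).
$$
It remains to note that
$(2\tau-\delta)(7-3\tau)=4(2-\delta)+(\tau-1)(8+3\delta-6\tau)$.
\end{proof}

Let $\mathcal{J}\subset\mathcal{O}_{T}$ be the Jacobian ideal. If $t$
is a local equation of $T$, then $\mathcal{J}$ is generated by the
functions $\xi(t)$, where $\xi$ runs over the local vector fields on
$F$. Choose a resolution $\rho\colon Z\to\tilde{D}$ such that
$$
\mathcal{J}\cdot\mathcal{O}_{Z}=\mathcal{O}_{Z}(-J)
$$
for an effective divisor $J$ on $Z$. Let $\nu\colon Z\to F$ be the
induced morphism.

\begin{lemma}
\label{lemma:Jacobian}
One has $nrd\,(\tau-1)\leqslant H\cdot J$.
\end{lemma}

\begin{proof}
Let $G=\rho^{*}(\sigma(\tilde{D}))$, and let $W$ be the divisor of
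zeros of the section $y$ on $Z$. Both are well defined and effective,
because $D\ne\sigma(D)$. We have $H\cdot W=nrd$, and
$H\cdot G=nrd\,\tau$ by \eqref{equation:tau-meaning}. As $H$ is nef,
it is enough to show that
\begin{equation}
\label{equation:orders}
\mathrm{ord}_{C}(G)\leqslant\mathrm{ord}_{C}(W)+\mathrm{ord}_{C}(J)
\end{equation}
for every irreducible curve $C\subset Z$ with $H\cdot C>0$.

A general point of $C$ maps to a smooth point of $X$. Near this point
we have $t=\varphi\psi$, where $\varphi$ and $\psi$ are local
equations of $D$ and $\sigma(D)$. Let $\xi$ be a local vector field on
$F$. Then $y\xi$ extends to a regular derivation $\partial$ of
$\mathcal{O}_{X}=\mathcal{O}_{F}[y]/(y^{2}-g)$, with
$\partial(y)=\xi(g)/2$. Thus
$$
y\,\xi(t)=\psi\,\partial(\varphi)+\varphi\,\partial(\psi).
$$
So $\psi$ divides $y\,\xi(t)$ on $D$ for every $\xi$, which proves
\eqref{equation:orders}.
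\end{proof}

The second assertion of the next lemma extends the classical fact that
hyperplane sections of a smooth hypersurface have isolated
singularities. Its bound for $\tau$ does not involve $n$, and this is
why Theorem~\ref{theorem:main} needs no relation between $n$ and $r$.

\begin{lemma}
\label{lemma:tau}
The following assertions hold:
\begin{itemize}
\item if $\mathcal{T}_{F}(bH)$ is globally generated, then
$\tau\leqslant(r+d+b)/r$;
\item if $F\subset\mathbb{P}^{4}$ is a hypersurface of degree
$n\geqslant 2$ and $H$ is its hyperplane section, then
$H\cdot J\leqslant nd(d-1)$ and $\tau\leqslant(r+d-1)/r$.
\end{itemize}
\end{lemma}

\begin{proof}
The differential of the equation of $T$ is a map
$\mathcal{T}_{F}\vert_{T}\to\mathcal{O}_{T}(T)$ with image
$\mathcal{J}\otimes\mathcal{O}_{T}(T)$. It induces a surjection
$$
\nu^{*}\mathcal{T}_{F}\to\mathcal{K}=\nu^{*}\mathcal{O}_{F}(T)\otimes\mathcal{O}_{Z}(-J).
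$$
In the first case $\mathcal{K}(bH)$ is globally generated, so
$H\cdot J\leqslant nd(d+b)$. Now apply Lemma~\ref{lemma:Jacobian}.

In the second case let $\mathcal{N}$ be the quotient of
$\nu^{*}\mathcal{T}_{\mathbb{P}^{4}}$ by the kernel of
$\nu^{*}\mathcal{T}_{F}\to\mathcal{K}$. Since $F$ is smooth, there is
an exact sequence
$$
0\to\mathcal{K}\to\mathcal{N}\to\mathcal{O}_{Z}(nH)\to 0.
$$
So $\mathcal{N}$ is a vector bundle of rank two. The bundle
$\mathcal{N}(-H)$ is globally generated, because
$\mathcal{T}_{\mathbb{P}^{4}}(-1)$ is. Hence
$$
0\leqslant c_{2}\big(\mathcal{N}(-H)\big)=(n-1)H\cdot\big((d-1)H-J\big).
$$
This gives $H\cdot J\leqslant nd(d-1)$, and we again apply
Lemma~\ref{lemma:Jacobian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
Take $F=Y$. Suppose that $X$ is not factorial and $N<nr(2r-1)$. Then
$N<nr^{3}$, so Proposition~\ref{proposition:splitting} gives a
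positive prime divisor $T\equiv dH$. By Lemma~\ref{lemma:tau}, we have
$\tau\leqslant(r+d+b)/r$.

If $d\geqslant 2$, then
$$
x=\frac{d}{\tau}\geqslant\frac{dr}{r+d+b}\geqslant\frac{2r}{r+2+b}\geqslant 1,
$$
and Lemma~\ref{lemma:first-bound} gives $N\geqslant nr(2r-1)$. If
$d=1$, then
$$
8+3\delta-6\tau\geqslant\frac{2r-6b-3}{r}>0,
$$
and Lemma~\ref{lemma:second-bound} gives the same inequality. Both
cases contradict our assumption. Sharpness follows from
Lemma~\ref{lemma:examples}.
\end{proof}

\section{Double hypersurfaces.}
\label{section:double-hypersurfaces}

From now on $F\subset\mathbb{P}^{4}$ is a smooth hypersurface of
degree $n\geqslant 2$ with equation $f=0$, and $H$ is its hyperplane
section. In this section we prove Theorem~\ref{theorem:main}. Call $S$
\emph{standard} if it can be cut out on $F$ by a form
\eqref{equation:standard} with $e=1$.

If $S$ is standard, then $X$ is not factorial and
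$N\geqslant nr(2r-1)$ by Lemma~\ref{lemma:examples}. So both
assertions of Theorem~\ref{theorem:main} follow from the next result.

\begin{proposition}
\label{proposition:standard}
Suppose that $X$ is not factorial and $N\leqslant nr(2r-1)$. Then $S$
is standard.
\end{proposition}

We divide the proof into three lemmas.

\begin{lemma}
\label{lemma:hyperplane}
Suppose that some hyperplane section $T$ of $F$ is positive. Then $S$
is standard.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:tau} we have $H\cdot J=0$, so $T$ has isolated
singularities. Since $T$ is a surface in $\mathbb{P}^{3}$, it is
normal. Hence the finite birational morphism $D\to T$ is an
isomorphism, and $y\vert_{D}$ is a section of $\mathcal{O}_{T}(r)$.
This section is the restriction of a form $u$ of degree $r$. Then
$g-u^{2}$ vanishes on $T$, so it lies in the ideal $(v,f)$, where $v$
is the linear form that defines $T$.
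\end{proof}

\begin{lemma}
\label{lemma:r-big}
Proposition~\ref{proposition:standard} holds for $r\geqslant 2$.
\end{lemma}

\begin{proof}
We have $N\leqslant nr(2r-1)<nr^{3}$. By
Proposition~\ref{proposition:splitting}, there is a positive prime
divisor $T\in|dH|$. Lemmas~\ref{lemma:first-bound} and \ref{lemma:tau}
give $N\geqslant nrx(2r-x)$, where
\begin{equation}
\label{equation:x}
r>x\geqslant\frac{dr}{r+d-1}=1+\frac{(d-1)(r-1)}{r+d-1}.
\end{equation}
If $d\geqslant 2$, then $1<x<r$, and so $N>nr(2r-1)$. Hence $d=1$, and
Lemma~\ref{lemma:hyperplane} applies.
\end{proof}

\begin{lemma}
\label{lemma:r-one}
Proposition~\ref{proposition:standard} holds for $r=1$.
\end{lemma}

\begin{proof}
Here $N\leqslant n$. There is no positive prime divisor on $F$,
because Lemma~\ref{lemma:first-bound} would give $\tau>d$, while
Lemma~\ref{lemma:tau} gives $\tau\leqslant d$. Hence $N=n$ by
Proposition~\ref{proposition:splitting}.

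We claim that $\Sigma$ lies on a line. Otherwise $n\geqslant 3$, and
for each $P\in\Sigma$ there are two other points of $\Sigma$ whose
span misses $P$. Then $\Sigma\setminus P$ can be covered by $n-2$
hyperplanes that miss $P$. So $\Sigma$ imposes independent conditions
on forms of degree $n-2$. Since $K_{F}+3H\sim(n-2)H$,
Lemma~\ref{lemma:defect} gives $\Lambda=0$, which is false.

Let $L$ be the line containing $\Sigma$, and suppose that
$L\subset F$. Choose $i$ with $\lambda_{i}>0$, and let $T$ be the
section of $F$ by its tangent hyperplane at $P_{i}$. The divisor $T$
is prime, because $\mathrm{Pic}(F)=\mathbb{Z}H$. It contains $L$ and
is singular at $P_{i}$. So $\mathrm{tr}\,\Phi_{T}>0$ by
\eqref{equation:trace}, and $T$ is positive by
Lemma~\ref{lemma:trace}, which is impossible.

Thus $L\not\subset F$, and $L$ meets $F$ transversally in the $n$
points of $\Sigma$. We may assume that the quadratic form $g$ vanishes
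on $L$. This is automatic if $n\geqslant 3$, and for $n=2$ we subtract
a multiple of $f$ from $g$. At every $P_{i}$ the differential $dg$ is
a multiple of $df$. It vanishes in the direction of $L$, while $df$
does not. So $dg=0$ at all points of $\Sigma$. As $N\geqslant 2$, the
form $g$ has rank at most three. Therefore $g=u^{2}+vw$ for some
linear forms $u$, $v$, $w$.
\end{proof}

This completes the proof of Proposition~\ref{proposition:standard} and
of Theorem~\ref{theorem:main}.

\section{Surfaces of small degree.}
\label{section:small-degree}

In this section we prove Theorem~\ref{theorem:degrees} and
Corollary~\ref{corollary:gap}.

\begin{lemma}
\label{lemma:small-degree}
Suppose that $2\leqslant e\leqslant(r+1)/2$ and $N<nre(2r-e)$. Then
every positive prime divisor $T\in|dH|$ has $d<e$.
\end{lemma}

\begin{proof}
Note that $r\geqslant 3$, $e\leqslant r-1$ and $N<nr^{3}$. If
$d\geqslant r+1$, then Lemmas~\ref{lemma:first-bound} and
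\ref{lemma:tau} give, as in \eqref{equation:x},
$$
r>x\geqslant\frac{dr}{r+d-1}\geqslant\frac{r+1}{2}\geqslant e.
$$
Then $N\geqslant nrx(2r-x)\geqslant nre(2r-e)$, which is false.

Suppose that $e\leqslant d\leqslant r+1$. The right hand side of the
inequality in Lemma~\ref{lemma:second-bound} is a concave function of
$\tau$, and $1\leqslant\tau\leqslant(r+d-1)/r$. Evaluating it at the
two ends of this interval, we get
$$
N\geqslant n\cdot\min\big\{rd(2r-d),\ p(d)\big\},
$$
where
$$
p(z)=rz(2r-z)+\frac{z(z-1)(2r-3z+6)}{4}=\frac{z(2r+z-2)(4r-3z+3)}{4}.
$$
We have $rd(2r-d)\geqslant re(2r-e)$, because
$e\leqslant d\leqslant 2r-e$. The function $p$ is concave for
$z\geqslant 1$, since $2p''(z)=9-9z-2r$. Moreover,
$p(e)\geqslant re(2r-e)$ because $2r-3e+6>0$, and
$$
p(r+1)=r\cdot\frac{r+1}{2}\Big(2r-\frac{r+1}{2}\Big)\geqslant re(2r-e).
$$
Hence $p(d)\geqslant re(2r-e)$, and again $N\geqslant nre(2r-e)$.
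\end{proof}

\begin{lemma}
\label{lemma:sharp}
Let $1\leqslant e\leqslant r$. Suppose that $S$ is given by
\eqref{equation:standard} and $N=nre(2r-e)$. Then every prime divisor
on $X$ of degree less than $ne$ is Cartier.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:examples}, the set $\Sigma$ is the reduced
complete intersection $f=u=v=w=0$ in $\mathbb{P}^{4}$. The degrees of
these forms add up to $3r+n$, so the Koszul resolution gives
$h^{1}(\mathcal{I}_{\Sigma}(3r+n-5))=1$. Hence
$\dim\Lambda\leqslant 1$ by Lemma~\ref{lemma:defect}. By
Lemma~\ref{lemma:examples}, the space $\Lambda$ contains a vector with
no zero coordinate.

Let $D\subset X$ be a prime divisor that is not Cartier. Then $m(D)$
has no zero coordinate, so $\eta(D)$ contains $\Sigma$. Also
$D\ne\sigma(D)$, so $D$ has degree $nd$, where $\eta(D)\in|dH|$. The
surface $\eta(D)$ is cut out on $F$ by a form of degree $d$ that lies
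in $(f,u,v,w)$ but not in $(f)$. Therefore
$d\geqslant\min\{r,e,2r-e\}=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:degrees} and Corollary~\ref{corollary:gap}]
For $e=1$ the hypothesis of Theorem~\ref{theorem:degrees} is never
satisfied, by Theorem~\ref{theorem:main}. For $e\geqslant 2$,
Proposition~\ref{proposition:splitting} and
Lemma~\ref{lemma:small-degree} give a positive prime divisor
$T\in|dH|$ with $d\leqslant e-1$. A component of $\eta^{*}(T)$ has
degree $nd$ and is not Cartier. The last assertion of
Theorem~\ref{theorem:degrees} follows from Lemmas~\ref{lemma:examples}
and \ref{lemma:sharp}.

For $e=2$ the divisor $T$ is a hyperplane section, so $S$ is standard
by Lemma~\ref{lemma:hyperplane}. Together with
Lemma~\ref{lemma:examples}, this proves Corollary~\ref{corollary:gap}.
\end{proof}

\end{document}
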